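\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\trop}{S^{\rm trop}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Automorphisms of affine cubic surfaces]{Automorphisms of affine cubic surfaces\\ and of the surfaces $xyz=g(x,y)$}
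\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between the surfaces $xyz=g(x,y)$ over any integral domain, when $g(0,0)\neq 0$ and $g$ has bidegree at least $(2,2)$. We also list the normal, affine cubic surfaces whose automorphism group is infinite and discrete. This answers two questions of Koll\'ar and Villalobos-Paz.
\end{abstract}

\maketitle

An affine surface can have many automorphisms that do not extend to its projective closure. Koll\'ar and Villalobos-Paz \cite{KVP} showed that this happens for the surfaces $S_g:=\bigl(xyz=g(x,y)\bigr)$. Assuming that 3 of the coefficients of $g$ are units, they construct an automorphism $\sigma_g$ of infinite order. For cubic $g$ they prove that it generates a subgroup of finite index. They expect the same in higher degrees \cite[Par.4]{KVP}, and they conjecture which smooth, affine cubic surfaces can have an infinite, discrete automorphism group \cite[Conj.7]{KVP}.

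We find all isomorphisms between the $S_g$ in higher degrees, with no assumption on units. It turns out that, for bidegree at least $(3,3)$, the unit condition of \cite{KVP} is exactly what makes the group infinite. For cubic surfaces we obtain a necessary and sufficient condition, valid in every characteristic. Here are two special cases.

\begin{exmp}\label{exmp.1}
Let $S:=(xyz=x^4+x+y^5+y+c)$, where $c$ is a nonzero integer. Then $\aut_\C(S)=\langle\sigma_g\rangle\cong\z$. If $c=\pm1$ then $\aut_\z(S)=\aut_\C(S)$. For every other $c$ the group $\aut_\z(S)$ is trivial.
\end{exmp}

\begin{exmp}\label{exmp.2}
The smooth, complex cubic surfaces
$$
xyz=x^3+y^2+1,\qquad xyz=x^3+y+z,\qquad xyz=x^3+y+1
$$
have the same curve at infinity, a line plus a conic. The singularities of their closures are $A_2$, $2A_1$ and $A_2+A_1$, respectively. The first two automorphism groups contain $\z$ with finite index. The third one is finite.
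\end{exmp}

\begin{notation}\label{main.not}
Let $R$ be an integral domain with quotient field $K$. For $g\in R[x,y]$ write
$$
a(x):=g(x,0)=\textstyle\sum_{i=0}^n a_ix^i,\quad b(y):=g(0,y)=\sum_{j=0}^m b_jy^j,\quad c:=g(0,0),
$$
where $a_nb_m\neq 0$. We call $(n,m)$ the {\it bidegree.} Adding a polynomial in $x,y$ to $z$ turns $S_g$ into
$$
S_{a,b}:=\bigl(xyz=a(x)+b(y)-c\bigr)\subset\A^3_R.
$$
For $c\neq0$ set $\bar a(t):=t^na(c/t)/(a_nc^{n-1})$, and define $\bar b$ similarly. Over $K$ there are isomorphisms $\sigma_y:S_{a,b}\cong S_{\bar a,b}$ and $\sigma_x:S_{a,b}\cong S_{a,\bar b}$, given by
$$
\sigma_y(x,y)=\bigl(b(y)/x,\,y\bigr)\qtq{and}\sigma_x(x,y)=\bigl(x,\,a(x)/y\bigr);
$$
see \cite[Par.26]{KVP} or (\ref{step.lem}). Then $\sigma_g:=\sigma_y\sigma_x\sigma_y\sigma_x$ is an automorphism of $S_{a,b}$ over $K$. An isomorphism is called {\it linear} if it multiplies the coordinates by units, and possibly interchanges $x$ and $y$.
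\end{notation}

\begin{thm}\label{isom.thm}
Let $R$ be an integral domain. Consider all surfaces $S_{a,b}$ over $R$ with $n,m\geq 2$ and $c\neq 0$. The groupoid of $R$-isomorphisms between them is generated by
\begin{enumerate}
\item the linear isomorphisms,
\item the maps $\sigma_y:S_{a,b}\cong S_{\bar a,b}$ for which $a_nc^{n-2}$ is a unit, and
\item the maps $\sigma_x:S_{a,b}\cong S_{a,\bar b}$ for which $b_mc^{m-2}$ is a unit.
\end{enumerate}
\end{thm}

For $n=m=3$ and units $a_3,b_3,c$, this is \cite[Thm.28]{KVP}. In the next statement, polynomials $f_1,f_2$ are {\it equivalent} if $f_2(\lambda t)=\kappa f_1(t)$ for some units $\kappa,\lambda$.

\begin{cor}\label{aut.cor}
Assume that $n,m\geq2$ and $c\neq0$.
\begin{enumerate}
\item $\aut_R(S_g)$ is infinite iff $a_nc^{n-2}$ and $b_mc^{m-2}$ are both units.
\item In that case $\langle\sigma_g\rangle\cong\z$ has index at most $8nm$ in $\aut_R(S_g)$. The index is $1$ if $a_1b_1\neq0$ and $a,\bar a,b,\bar b$ are pairwise inequivalent.
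\item If $nm>4$, then no automorphism of infinite order leaves a curve in $(S_g)_{\bar K}$ invariant.
\end{enumerate}
\end{cor}

The bound $8nm$ is attained by $xyz=x^n+y^n+1$ over $\C$. Over a field, the condition for index 1 holds for general $g$ whenever $n,m\geq3$.

\subsection*{Cubic surfaces}{\ }

We say that $\aut(S)$ is {\it discrete} if neither $\ga$ nor $\gm$ acts nontrivially on $S$. A curve is {\it nodal} if it is reduced and singular, and all its singular points are nodes.

\begin{thm}\label{cubic.thm}
Let $S\subset\A^3$ be a normal cubic surface over an algebraically closed field, with closure $\bar S\subset\p^3$ and plane section at infinity $\bar B$. Then $\aut(S)$ is infinite and discrete iff $\bar B$ is nodal and one of the following holds.
\begin{enumerate}
\item $\bar S$ is smooth along $\bar B$, and $\bar B$ is reducible.
\item $\bar S$ has exactly one singular point on $\bar B$.
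\item $\bar B$ is a line plus a conic, and $\bar S$ has $A_1$ singularities at both nodes.
\end{enumerate}
In these cases $\aut(S)$ contains $\z$ with finite index, with one exception: if $\bar B$ is a triangle in the smooth locus of $\bar S$, then it contains a non-abelian free group with finite index.
\end{thm}

According to \cite[Conj.7]{KVP}, either $\bar S$ should be smooth at 2 or 3 nodes of $\bar B$ (the Markov-type surfaces), or $\bar B$ should be nodal with $\bar S$ singular at the node. Theorem~\ref{cubic.thm} proves this, provided that the second alternative allows a reducible $\bar B$. Example~\ref{exmp.2} shows that it has to. A version over perfect fields is given in (\ref{cubic.perf}).

The main step is a criterion that is not special to cubics. Suppose that a normal, affine surface $S$ is compactified by a cycle of rational curves $D=\sum D_i$. Then
$$
\Delta(S):=\bigl|\det(D_i\cdot D_j)\bigr|
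$$
depends only on $S$. So does the monodromy $M\in\SL_2(\z)$ of the cycle (\ref{mon.say}), up to conjugation and inversion.

\begin{thm}\label{cycle.thm}
Let $S$ be such a surface over an algebraically closed field.
\begin{enumerate}
\item If $\Delta(S)=0$, then $\gm$ acts nontrivially on $S$.
\item If $1\leq\Delta(S)\leq3$, then $\aut(S)$ is finite.
\item If $\Delta(S)\geq4$, then $\aut(S)$ is infinite and discrete. It contains $\z$ with finite index if $M\neq-1$, and a non-abelian free group with finite index if $M=-1$.
\end{enumerate}
\end{thm}

This also handles the surfaces $S_g$ with $g(0,0)=0$, but only over fields. We do not determine their automorphisms over other rings.

\begin{cor}\label{c=0.cor}
Let $k$ be a perfect field, and let $g\in k[x,y]$ have bidegree $(n,m)$ with $n,m\geq2$. If $S_g$ is normal, then $\aut_k(S_g)$ contains $\z$ with finite index.
\end{cor}

\begin{say}[Steps of the proof]
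If the boundary is a cycle, then $\aut(S)$ acts on a punctured plane $\trop$, whose symmetries are easy to list (\ref{sym.say}). The action has finite kernel (\ref{kernel.lem}), and a finite index subgroup of the symmetries is realized (\ref{finite.lem}). This gives Theorem~\ref{cycle.thm}.

For $S_{a,b}$, a convex cone in $\trop$ singles out all coordinate systems of the given shape (\ref{frame.prop}). Over $R$ these generate decreasing chains of subrings, and a computation of leading coefficients shows that an $R$-isomorphism cannot get past a strict inclusion (\ref{isom.pf}).

For cubic surfaces it remains to rule out boundaries that are trees (\ref{tree.prop}), and to compute $\Delta$ (\ref{cubic.pf}).
\end{say}

\begin{say}[Previous results]
Blanc and Dolgachev \cite{BD} computed the automorphisms of $xyz=x^n+y^m+1$, over $\z$ and over fields of characteristic prime to $nm$. Their factorization of maps between cycles is the closest precursor of (\ref{frame.prop}). The functions $x_i$ of (\ref{chain.say}) are generalized cluster variables. De Saint Germain and Zhang \cite{SGZ} use them, together with $\sigma_x,\sigma_y$, to study positive integral points.

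Koll\'ar \cite{Kol} found the automorphism group when the boundary is an irreducible, nodal, anticanonical curve in the smooth locus of a Del~Pezzo surface. There $\Delta$ is the degree, and the threshold $4$ already appears. For Markov-type surfaces see \cite{ElH, CPS}. Abboud \cite{Abb2} proves that, among smooth affine surfaces bounded by a cycle, only these and the torus have non-elementary automorphism groups. The absence of invariant curves is a general property of loxodromic automorphisms \cite{Abb1}; we give a direct argument in our case.

The surface $\trop$, toric models and periods are taken from Gross, Hacking and Keel \cite{GHK1,GHK2}. Mandel \cite{Man} studies the monodromy, and the action of the cluster modular group on $\trop$. Section~\ref{tree.sec} uses the weighted graph methods of \cite{FKZ,PZ}. We prove the versions that we need, since we allow any characteristic.
\end{say}

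\section{Cycles at infinity}

\begin{notation}\label{comp.not}
Unless stated otherwise, $k$ is an algebraically closed field and $S$ is a normal, affine surface over $k$. A {\it compactification} is a pair $(Y,D)$, where $Y\supset S$ is a projective surface, smooth along $D:=Y\setminus S$, and $D$ has at worst nodes. By \cite{Goo}, $D$ is connected and supports an effective ample divisor. We view the components of $D$ as valuations of $k(S)$. They determine $Y$.

A {\it corner blow-up} is the blow-up of a node of $D$. We call $D$ a {\it cycle} if it is a rational curve with one node, or a cycle of smooth rational curves. We call $D$ a {\it tree} if its components are smooth and its dual graph is a tree.
\end{notation}

\begin{say}[Comparing compactifications]\label{roof.say}
Let $(Y,D)$ and $(Y',D')$ be compactifications whose boundary components are smooth. Choose $(Z,D_Z)$ with morphisms $p:Z\to Y$ and $q:Z\to Y'$, both composites of blow-ups of boundary points. We take $Z$ minimal, so no $(-1)$-curve is contracted by both $p$ and $q$.

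A component of $D_Z$ is {\it inner} for $p$ if it comes from $D$, or if it is created by blowing up the intersection of 2 inner curves. The inner curves form a subdivision of the dual graph of $D$. The other curves form trees, each attached to this subdivision by a single edge. If there are any such curves, the last one created is a $(-1)$-curve. By the minimality of $Z$ we get the following.

\medskip
{\it Claim \ref{roof.say}.1.} If $p$ and $q$ have the same inner curves, then both are composites of corner blow-ups. \qed
\medskip

This applies if $D$ and $D'$ are cycles, since then the inner curves form the unique cycle in $D_Z$. A corner blow-up adds an orthogonal summand $\langle-1\rangle$ to the lattice $\bigoplus\z D_i$. Hence $\Delta(S)$ is well defined.
\end{say}

\begin{say}[Monodromy]\label{mon.say}
Let $D=D_1+\dots+D_r$ be a cycle, with indices taken modulo $r$. Set $d_i:=(D\cdot D_i)$; this is $(D_i^2)+2$ if $r\geq2$. Choose $v_0,v_1\in\z^2$ with $\det(v_0,v_1)=1$, and define $v_i$ for all $i\in\z$ by
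$$
v_{i-1}+v_{i+1}=(2-d_i)v_i. \eqno{(\ref{mon.say}.1)}
$$
The {\it monodromy} is the $M\in\SL_2(\z)$ with $Mv_i=v_{i+r}$. A corner blow-up inserts the vectors $v_i+v_{i+1}$ and does not change $M$. So we may always assume that $r\geq3$.

Writing the recursion for the pair $(v_i,\,v_i-v_{i-1})$ shows that, in a suitable basis, the transpose of $M$ is
$$
UL^{d_r}\cdots UL^{d_1},\qtq{where}
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad L=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\eqno{(\ref{mon.say}.2)}
$$
Direct multiplication gives $(UL)^3=(UL^2)^2=-1$, and
$$
\begin{array}{rcl}
\tr(U^pL^d)&=&2-pd,\\
\tr(U^pL^dU^qL^e)&=&2-(p+q)(d+e)+pqde,\\
\tr(U^pLU^qLU^sL)&=&2-3(p+q+s)+2(pq+qs+sp)-pqs.
\end{array}
\eqno{(\ref{mon.say}.3)}
$$

{\it Claim \ref{mon.say}.4.} $\Delta(S)=2-\tr M$.
\medskip

Proof. Regard the $d_i$ as complex variables. Both $\det(-D_i\cdot D_j)$ and $\tr M-2$ have degree $\leq1$ in each variable, and $d_1\cdots d_r$ has coefficient $(-1)^r$ in both. Both vanish iff (\ref{mon.say}.1) has a nonzero, $r$-periodic, scalar solution. So they are equal. By the Hodge index theorem, $(D_i\cdot D_j)$ has exactly one positive eigenvalue. Thus $\det(-D_i\cdot D_j)\leq0$. \qed
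\end{say}

\begin{say}[The surface $\trop$]\label{trop.say}
Assume that $\Delta(S)>0$, and let $\Pi$ be the universal cover of $\R^2\setminus\{0\}$. Lift the $v_i$ to $\Pi$ so that consecutive ones span a sector of angle $<\pi$. Lift $M$ to a map $\tilde M$ with $\tilde Mv_i=v_{i+r}$. The sectors cover $\Pi$. Otherwise a limiting ray would be fixed by $M$, which would give $\tr M\geq2$. Set
$$
\trop:=\Pi/\langle\tilde M\rangle .
$$
It has charts with transition maps in $\SL_2(\z)$, and $D$ divides it into $r$ unimodular cones. Corner blow-ups only subdivide these cones. By (\ref{roof.say}), $\trop$ therefore depends only on $S$, and $\aut(S)$ acts on it. Its primitive integral points are the boundary curves of the compactifications by cycles.

Conversely, every division of $\trop$ into at least 3 unimodular cones comes from such a compactification. Indeed, any 2 divisions have a common refinement, obtained from each by repeatedly inserting the sum of adjacent generators. Removing such a sum amounts to contracting a $(-1)$-curve. The self-intersections can be read off from (\ref{mon.say}.1).
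\end{say}

\begin{say}[Symmetries of $\trop$]\label{sym.say}
Let $G$ be the group of homeomorphisms of $\trop$ that are locally in $\SL_2(\z)$. It is the centralizer of $\tilde M$ in the group of all lifts of elements of $\SL_2(\z)$ to $\Pi$, divided by $\langle\tilde M\rangle$. Let $\zeta$ be the rotation of $\Pi$ by the angle $\pi$. It is a central lift of $-1$. There are 3 cases.
\begin{enumerate}
\item If $\Delta\leq3$ then $|\tr M|\leq1$, and $M$ has finite centralizer in $\SL_2(\z)$. Since $\tilde M$ has infinite order, $G$ is finite.
\item If $\Delta\geq4$ and $M\neq-1$, then $\langle M\rangle$ is infinite and has finite index in the centralizer of $M$. So $\zeta$ generates an infinite cyclic subgroup of finite index in $G$.
\item If $M=-1$ then $\tilde M$ is an odd power of $\zeta$. So $G$ is an extension of $\mathrm{PSL}_2(\z)$ by a finite cyclic group.
\end{enumerate}
\end{say}

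\section{Toric models}

The following is a version of \cite[Prop.1.3]{GHK1}. We need the bound on the number of blow-ups.

\begin{lem}\label{toric.lem}
Let $(Y,D)$ be a compactification of $S$ by a cycle with $r\geq3$. After at most $5$ corner blow-ups, the minimal resolution of $Y$ becomes a surface $X$ of the following kind. It is obtained from a smooth toric surface $T$ by successively blowing up smooth points of the birational transform of the toric boundary, and this birational transform is the boundary of $X$.
\end{lem}

Proof. Let $X$ denote the minimal resolution, and later its corner blow-ups. Let $N$ be the pull-back of an ample divisor supported on $D$. Since $K_X+D$ has degree 0 on each $D_i$, we have $(K_X\cdot N)<0$. So $X$ is birationally ruled. It is rational, since otherwise $D$ would lie in a fiber of the Albanese map, while $(N^2)>0$.

Thus $H^1(X,K_X)=0$, and a nowhere zero section of $\omega_D\cong{\mathcal O}_D$ lifts to a section of $K_X+D$. Its divisor $E$ misses $D$, hence it is exceptional over $Y$. The resolution is minimal, so $(E^2)=(E\cdot K_X)\geq0$. Therefore $E=0$ and $K_X+D\sim0$.

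After one corner blow-up, $X$ has a ruling over $\p^1$. If a reducible fiber is not contained in $D$, then one of its components $E\not\subset D$ meets $D$. Since $(K_X\cdot E)<0$, it is a $(-1)$-curve that meets $D$ transversally at one smooth point. We contract it and repeat. This ends with a surface $T$ whose reducible fibers all lie in the boundary. Contracting $(-1)$-curves in these fibers, we see that $T$ is obtained by corner blow-ups from a Hirzebruch surface $F$. The boundary of $F$ consists of the horizontal part of $D$, and of one fiber for each chain of vertical components of $D$.

The horizontal part has degree 2 on the fibers. If it consists of 2 disjoint sections, then $F$ and $T$ are toric, and we are done. If it consists of 2 sections that meet, one more corner blow-up separates them.

Otherwise the boundary of $F$ is a bisection $C$ plus one fiber, so $(C^2)=4$. After 4 corner blow-ups on $C$, it becomes a fiber of a new ruling, and its 2 neighbors are disjoint sections. We perform on $X$ those of the 4 blow-ups that have not yet been made, and pull back this ruling. Now the first case applies. \qed

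\begin{notation}\label{toric.not}
Let $\rho_i\in\z^2$ be the ray generators of $T$, and $p_1,\dots,p_Q$ the points that are blown up. Suppose that $p_j$ lies on the boundary curve with index $i(j)$. Repeated points are allowed. Let $E_j$ be the total transforms of the exceptional curves. We keep writing $D=\sum D_i$ for the boundary of $X$.

Using the determinant, we identify the torus of $T$ with $\operatorname{Hom}(\z^2,k^\times)$. An element $\chi$ multiplies the oriented coordinate on the $i$th boundary curve by $\chi(\rho_i)$.

Let $\Lambda\subset\pic(X)$ be the orthogonal complement of the $D_i$. If $\Delta>0$, it is negative definite by the Hodge index theorem.
\end{notation}

\begin{lem}\label{kernel.lem}
If $\Delta(S)=0$ then $\gm$ acts nontrivially on $S$. If $\Delta(S)>0$ then the kernel $H$ of the action of $\aut(S)$ on $\trop$ is finite.
\end{lem}

Proof. By the Hodge index theorem, $\Delta=0$ iff there is a nontrivial relation $\sum c_iD_i\sim0$. Such a relation means that $c_i=\ell(\rho_i)$ for a linear form $\ell$ that vanishes on every $\rho_{i(j)}$. Thus $\Delta=0$ iff the group
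$$
H_0:=\{\chi:\chi(\rho_{i(j)})=1\mbox{ for all }j\}
$$
has positive dimension. It fixes pointwise the curves that carry the $p_j$. So it acts on $X$, and hence on $S$. This proves the first claim.

Now let $\Delta>0$. The group $H$ acts on $X$ and preserves each $D_i$. Since $\Lambda$ is definite, a finite index subgroup acts trivially on $\pic(X)$. This subgroup preserves every negative curve, so it descends to $T$. There it preserves each boundary curve and fixes each $p_j$. Hence it lies in the finite group $H_0$. \qed

\begin{lem}\label{finite.lem}
Assume that $\Delta(S)>0$. Up to isomorphism of pairs, $S$ has only finitely many compactifications by a cycle with given self-intersection numbers.
\end{lem}

Proof. Apply (\ref{toric.lem}) to each of them. There are finitely many possibilities for the self-intersections on the boundary of $X$. These determine $Q=(K_T^2)-(K_X^2)=12-r-(D^2)$, where $r$ is the length of this boundary. So there are finitely many possibilities for the function $i(j)$ and for the fan of $T$. We fix both. It is enough to show that finitely many pairs $(X,D)$ occur, since each of them arises from finitely many $Y$.

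Restriction to $D$ gives the period $\wp:\Lambda\to\pic^0(D)\cong k^\times$. Corner blow-ups do not change $(\Lambda,\wp)$. By (\ref{roof.say}) this pair depends only on $S$, up to inverting $\wp$. For our fixed data, $\Lambda$ is identified with a fixed sublattice of $\pic(T)\oplus\bigoplus\z E_j$. A definite lattice has finitely many isometries, so only finitely many homomorphisms $\wp$ occur on this sublattice.

Suppose that the centers $p_j$ and $p'_j=t_jp_j$, where $t_j\in k^\times$, give the same $\wp$. Take any integral relation $\sum c_j\rho_{i(j)}=0$. There is a divisor $P$ on $T$ whose degree on the $i$th boundary curve is $\sum_{i(j)=i}c_j$. Then $P-\sum c_jE_j\in\Lambda$, and its two periods differ by the factor $\prod t_j^{c_j}$, or by its inverse. So $\prod t_j^{c_j}=1$.

Thus $\rho_{i(j)}\mapsto t_j$ defines a character of a subgroup of $\z^2$. It extends to some $\chi:\z^2\to k^\times$, since $k^\times$ is divisible. This $\chi$ maps each $p_j$ to $p'_j$, so the two pairs are isomorphic. \qed

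\begin{say}[Proof of Theorem~\ref{cycle.thm}]
Part (1) is in (\ref{kernel.lem}), so let $\Delta>0$. Fix a compactification, with its division $\Sigma$ of $\trop$. For $\gamma\in G$, the division $\gamma\Sigma$ gives a compactification $Y_\gamma$. Its boundary curves are labeled by the rays of $\Sigma$, and their self-intersections do not depend on $\gamma$. By (\ref{finite.lem}) the labeled pairs fall into finitely many isomorphism classes.

A labeled isomorphism $Y_\gamma\cong Y_{\gamma'}$ restricts to an automorphism of $S$ that acts on $\trop$ as $\gamma'\gamma^{-1}$. So the orientation preserving automorphisms of $S$ map onto a finite index subgroup of $G$. The kernel is finite by (\ref{kernel.lem}). The structure of $\aut(S)$ now follows from (\ref{sym.say}).

Finally, a group with a free subgroup of finite index has no infinite subgroup that is divisible or torsion. So $\ga$ and $\gm$ cannot act nontrivially. \qed
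\end{say}

\begin{say}[Perfect fields]\label{perf.say}
Suppose that $S$ is defined over a perfect field $k_0$ with algebraic closure $k$, and that $\Delta\geq4$. The Galois group acts on $\trop$.

\medskip
{\it Claim \ref{perf.say}.1.} $\aut_{k_0}(S)$ is infinite iff the Galois action has infinite centralizer in $G$.
\medskip

Proof. One direction follows from (\ref{kernel.lem}). Conversely, an infinite subgroup of $G$ has an element of infinite order. If this element commutes with the Galois action, lift a power of it to $\phi\in\aut(S)$. Replacing $\phi$ by a power, we may assume that it commutes with $H$. Every Galois conjugate of $\phi$ lies in $H\phi$. Hence $\phi^{|H|}$ is defined over $k_0$. \qed
\medskip

Orientation preserving symmetries commute with $\zeta$, and the others invert it. So, if $M\neq-1$, then $\aut_{k_0}(S)$ is infinite iff the Galois group preserves the orientation of the cycle.
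\end{say}

\section{The surfaces $S_g$}

\begin{say}[Nodes of Cartier divisors]\label{node.say}
Suppose that a Cartier divisor $(w=0)$ on a normal surface has a node. By the deformation theory of nodes, there are formal coordinates in which the surface is $(uv=w^{j+1})$ for some $j\geq0$. This is an $A_j$ point, where $A_0$ means smooth. On the minimal resolution the divisor of $w$ is reduced. It consists of the 2 branches, joined by a chain of $j$ curves with self-intersection $-2$.
\end{say}

\begin{say}[A compactification]\label{Sg.comp.say}
Let $g=a(x)+b(y)-c$ with $n,m\geq2$, and assume that $S_g$ is normal. This holds if $c\neq0$, since then its singular points are isolated. As in \cite{BD,KVP,SGZ}, blow up $\p^1\times\p^1$ along the finite subscheme $(xy=g=0)\subset\A^2$.

Over $\A^2$ the blow-up is covered by $S_g$ and by the chart $(xy=wg)$, where $w=1/z$. The boundary consists of the birational transforms of
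$$
(y=\infty),\quad(x=0),\quad(y=0),\quad(x=\infty).
$$
In the second chart it is the Cartier divisor $(w=0)$. If $c\neq0$, the surface is smooth along the boundary, and we set $j:=0$. If $c=0$, there is an $A_j$ point at $x=y=w=0$, which we resolve. We get a cycle with self-intersections
$$
0,\ -m,\ \underbrace{-2,\dots,-2}_{j},\ -n,\ 0. \eqno{(\ref{Sg.comp.say}.1)}
$$
To check the entry $-m$, let $C$ be the curve $(x=0)$. Near $C$, the divisor of $w$ is the sum of $C$, the next curve of the cycle, and $(m-1)\cdot(y=\infty)$. Thus $(C^2)+1+(m-1)=0$. The entry $-n$ follows by symmetry.

By (\ref{mon.say}.2), the transpose of $M$ is conjugate to $-UL^{2-n}U^{j+1}L^{2-m}$. Then (\ref{mon.say}.3--4) give
$$
\Delta(S_g)=nm+j(nm-n-m)\geq4.
$$
Equality holds only for $n=m=2$, and then the matrix is $-U^{j+2}$. So $M\neq-1$ in all cases. The 4 curves listed above are defined over the base field, so the Galois group preserves the orientation. Thus Theorem~\ref{cycle.thm} and (\ref{perf.say}) prove Corollary~\ref{c=0.cor}. \qed
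\end{say}

For the rest of this section, and in the next one, we work over $R$ and assume that $c\neq0$ and $n,m\geq2$.

\begin{notation}\label{frame.not}
Let $A$ be the coordinate ring of $S_{a,b}$. It is a free $R$-module, with a basis given by the monomials in $x,y,z$ that are not divisible by $xyz$. A {\it frame} is a triple of generators of the $K$-algebra $A_K$ that satisfies the equation of some $S_{a',b'}$, again with nonzero constant term and degrees $\geq2$. Equivalently, it is a $K$-isomorphism $S_{a,b}\cong S_{a',b'}$.

For a polynomial $f$ set $f^*(t):=\bigl(f(t)-f(0)\bigr)/t$. We also set
$$
e:=a_nc^{n-2}\qtq{and}\tilde a(t):=c^{-1}t^na(c/t)=t^n+a_1t^{n-1}+\dots+a_nc^{n-1}.
$$
Thus $\tilde a=e\bar a$ is a monic polynomial in $R[t]$, and $\tilde a(0)=ec$.
\end{notation}

The next result is an integral form of the construction in \cite[Par.26]{KVP}.

\begin{lem}\label{step.lem}
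Set $x':=yz-a^*(x)=b(y)/x$ and $z':=\bigl(\tilde a^*(x')+ex\bigr)/y$. Then
\begin{enumerate}
\item $(x',y,z')$ is a frame, satisfying the equation of $S_{\tilde a,eb}$,
\item $A':=R[x',y,z']$ is contained in $A$, and
\item $A'=A$ iff $e$ is a unit.
\end{enumerate}
In particular, $\sigma_y=(x',y,z'/e)$ is an $R$-isomorphism onto $S_{\bar a,b}$ if $e$ is a unit.
\end{lem}

Proof. Note that $A/(y)=R[x,z]/(a(x))$. So, for (2), we need that $a(x)$ divides $\tilde a^*(t)+ex$, where $t:=-a^*(x)$. It is enough to check this in the domain $\z[a_0,\dots,a_n,x]/(a(x))$, with $c=a_0$. There $t\neq0$ and $xt=c$, hence
$$
t\bigl(\tilde a^*(t)+ex\bigr)=\tilde a(t)=c^{n-1}x^{-n}a(x)=0 .
$$
Next, $xx'=b(y)$ gives the equation $x'yz'=\tilde a(x')+eb(y)-ec$.

Apply the construction again, now to $(x',y,z')$. The role of $e$ is played by $e':=(ec)^{n-2}$. The new first coordinate is $yz'-\tilde a^*(x')=ex$, and the new polynomials are $ee'a(t/e)$ and $ee'b(t)$. So the new triple is $(ex,y,e'z)$, and it lies in $A'$. This proves (1).

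If $e$ is a unit then so is $e'$, hence $A'=A$. Conversely, suppose that $x\in A'$. In the monomial basis of $A'$, the element $ex=yz'-\tilde a^*(x')$ has coefficient 1 at $yz'$. So $e$ is a unit. \qed

\begin{say}[The standard frames]\label{chain.say}
Set $(x_1,x_2,z_1):=(x,y,z)$. For $s\geq1$, apply (\ref{step.lem}) to $(x_s,x_{s+1},z_s)$ and interchange the first 2 entries of the result. This defines $(x_{s+1},x_{s+2},z_{s+1})$. Let $e_s$ be the constant $e$ at this step, and set $A_s:=R[x_s,x_{s+1},z_s]$. Then
$$
A=A_1\supset A_2\supset\cdots,\qtq{and}A_{s+1}=A_s\mbox{ iff $e_s$ is a unit.}
$$
Reversing the roles of $x$ and $y$ defines frames $(x_s,x_{s+1},z_s)$ for $s\leq0$. For all $i\in\z$ we have
$$
x_{i-1}x_{i+1}=P_i(x_i), \eqno{(\ref{chain.say}.1)}
$$
where $P_i\in R[t]$ and $P_i(0)\neq0$. The degrees of the $P_i$ are alternately $n$ and $m$. For $i\geq3$ the polynomial $P_i$ is monic, and
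$$
z_{i-1}=\bigl(P_i^*(x_i)+e_{i-2}x_{i-2}\bigr)/x_{i-1}. \eqno{(\ref{chain.say}.2)}
$$
\end{say}

\section{Isomorphisms}

\begin{prop}\label{frame.prop}
Up to interchanging its first 2 entries, every frame has the form $(\lambda x_s,\mu x_{s+1},\nu z_s)$, for a unique $s\in\z$ and some $\lambda,\mu,\nu\in K^\times$.
\end{prop}

Proof. We may work over $\bar K$. Let $Y_s$ be the compactification (\ref{Sg.comp.say}) given by the $s$th standard frame, and let $C_s$ be its boundary curve $(x_s=0)$. By (\ref{chain.say}.1), passing from $Y_{i-1}$ to $Y_i$ preserves the curve $(x_i=0)$. It turns $(x_{i-1}=0)$ into $(x_{i+1}=\infty)$, and $(x_{i-1}=\infty)$ into $(x_{i+1}=0)$. So the boundary of $Y_s$ is
$$
C_{s-1},\ C_s,\ C_{s+1},\ C_{s+2},\qtq{with self-intersections}0,\ -\delta_s,\ -\delta_{s+1},\ 0,
$$
where $\delta_i=m$ for odd $i$ and $\delta_i=n$ for even $i$.

The curves $C_s,C_{s+1},C_{s+2}$ are consecutive on both $Y_s$ and $Y_{s+1}$. Thus we can lift the $C_i$ to points $u_i\in\Pi$ such that $u_{s-1},\dots,u_{s+2}$ are consecutive generators for $Y_s$, for every $s$. The next generator for $Y_s$ is $\tilde Mu_{s-1}$. It also equals $\zeta u_{s+1}$, since $(C_{s+2}^2)=0$. Therefore
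$$
\zeta^{-1}\tilde Mu_i=u_{i+2}\qtq{and}\bar u_{i-1}+\bar u_{i+1}=\delta_i\bar u_i,
\eqno{(\ref{frame.prop}.1)}
$$
where $\bar u_i\in\z^2$ is the image of $u_i$. We claim that $M$ determines the set $\{\bar u_i\}$ up to a common sign.

Let $W\subset\R^2\setminus\{0\}$ be the union of the cones spanned by $\bar u_i,\bar u_{i+1}$. Fix $i$, and let $\ell$ be the linear form with $\ell(\bar u_i)=\ell(\bar u_{i+1})=1$. Since all $\delta_j\geq2$, the recursion gives $\ell(\bar u_j)\geq1$ for every $j$. Hence $W$ is an open sector of angle $\leq\pi$, and $\ell\geq1$ on $W\cap\z^2$. It follows that the $\bar u_i$ are exactly those points of $W\cap\z^2$ that are not sums of 2 such points.

By (\ref{frame.prop}.1), $-M$ moves every ray of $W$ counterclockwise within $W$, and fixes the 2 boundary rays. So the quadratic form $\det(v,-Mv)$ is positive on $W$ and zero on its boundary. The set where it is positive is therefore $W\cup-W$. This proves the claim.

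Now let $(\xi,\eta,\theta)$ be any frame. It has its own sequences $C'_i$ and $u'_i$. Interchanging $\xi$ and $\eta$ if necessary, we may assume that these define the same orientation of $\trop$. By the claim, $u'_i=\zeta^lu_{i+h}$ for some fixed $l$ and $h$. By (\ref{frame.prop}.1) we have $\zeta C_{i+2}=C_i$ in $\trop$. So $C'_i=C_{i+s-1}$ for some fixed $s$, and our frame defines the compactification $Y_s$.

Both $\xi$ and $x_s$ have polar divisor $C_{s+2}$, which is a fiber of the ruling $x_s:Y_s\to\p^1$. Both vanish on $C_s$. Hence $\xi=\lambda x_s$, and similarly $\eta=\mu x_{s+1}$.

In any frame $(x,y,z)$, the polynomial $a$ generates the kernel of $K[x]\to A_K/(y)$, and likewise for $b$. So, after rescaling by $\lambda$ and $\mu$, the two pairs of polynomials are proportional. The 2 factors agree, as we see from the constant terms. Thus $\theta=\nu z_s$. The scalars are in $K$, since both frames are defined over $K$.

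Finally, the $C_i$ are distinct. Indeed, if $u_j=\tilde M^lu_i=\zeta^lu_{i+2l}$ then $l=0$, because all the $u_i$ lie in an open sector of angle $\leq\pi$. So $s$ is unique. \qed

\begin{say}[Proof of Theorem~\ref{isom.thm}]\label{isom.pf}
An $R$-isomorphism $S_{a,b}\cong S_{a',b'}$ is a frame that generates $A$ over $R$. By (\ref{frame.prop}) we may assume that it is $(\lambda x_s,\mu x_{s+1},\nu z_s)$, and by symmetry that $s\geq1$.

If $s=1$ then $\lambda,\mu,\nu\in R$, since $x,y,z$ belong to a basis of $A$. The same holds for the inverse map, so the isomorphism is linear.

Let $s\geq2$. Since $x=b(x_2)/x_3$ and $z=\bigl(x_3+a^*(x)\bigr)/x_2$, we have
$$
A\subset R[x_2^{\pm1},x_3^{\pm1}].
$$
Order the monomials lexicographically, comparing the exponents of $x_3$ first. Let $w_i\in\z^2$ be the leading exponent of $x_i$. Then $w_1<0<w_2<w_3$. For $i\geq3$ the polynomial $P_i$ is monic of degree $\geq2$. By induction, (\ref{chain.say}.1) shows that $x_{i+1}$ has leading coefficient 1, and that
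$$
w_{i+1}=(\deg P_i)\,w_i-w_{i-1}>w_i .
$$
In (\ref{chain.say}.2) the polynomial $P_i^*$ is monic of degree $\geq1$, and $w_i>\max\{0,w_{i-2}\}$. So $z_{i-1}$ also has leading coefficient 1.

Thus $\lambda,\mu,\nu$ are leading coefficients of elements of $A$, hence they are in $R$. Therefore
$$
A=R[\lambda x_s,\mu x_{s+1},\nu z_s]\subset A_s\subset\dots\subset A_1=A .
$$
So $e_1,\dots,e_{s-1}$ are units. By (\ref{step.lem}), each step from the first frame to the $s$th is a map (\ref{isom.thm}.2) followed by a linear isomorphism. What remains is linear, by the case $s=1$. \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{aut.cor}]
The map $(\lambda x,\mu y,\nu z)$ sends $S_{a,b}$ to $S_{a',b'}$ iff
$$
a'(\lambda t)=\lambda\mu\nu\,a(t)\qtq{and}b'(\mu t)=\lambda\mu\nu\,b(t).
$$
These equations determine $\lambda\mu\nu$, $\lambda^n$ and $\mu^m$. So there are at most $2nm$ linear isomorphisms between 2 given surfaces.

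We have $e_1=a_nc^{n-2}$ and $e_2=e_1^{m-1}b_mc^{m-2}$. If these are not both units, then (\ref{isom.pf}) excludes $s\geq3$, and by symmetry $s\leq-1$. So $\aut_R(S_g)$ is finite.

If both are units, then all the maps $\sigma_x,\sigma_y$ between $S_{a,b},S_{\bar a,b},S_{\bar a,\bar b},S_{a,\bar b}$ are $R$-isomorphisms. Let $\omega_s$ be the alternating word in $\sigma_x,\sigma_y$ that corresponds to the $s$th frame; thus $\omega_0=\sigma_x$, $\omega_1=1$, $\omega_2=\sigma_y$, and so on. By (\ref{frame.prop}), every automorphism is uniquely some $\omega_s$ followed by a linear isomorphism. Also, $\omega_{s+4}=\omega_s\sigma_g^{-1}$.

So $\sigma_g$ has infinite order. The index of $\langle\sigma_g\rangle$ is the total number of linear isomorphisms from the above 4 surfaces to $S_{a,b}$, which is at most $8nm$. If $a,\bar a,b,\bar b$ are pairwise inequivalent, only the diagonal automorphisms of $S_{a,b}$ contribute. These are trivial if $a_1b_1\neq0$. This proves (1) and (2).

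(The quantity $a_1^n/(c^{n-1}a_n)$ depends only on the equivalence class of $a$. For $\bar a$ it equals $a_{n-1}^n/(ca_n^{n-1})$. So the condition for index 1 holds for general $g$ if $n,m\geq3$.)

For (3), suppose that there is an invariant curve. Then a nontrivial power of $\sigma_g$ preserves an irreducible curve $C$, and one of its places at infinity. Let $t_i$ be the pole order of $x_i|_C$ at this place, with $t_i=-\infty$ if $x_i|_C=0$. Up to scalars, $\sigma_g$ shifts the $x_i$ by 4, so the sequence $t_i$ is periodic. Its maximum is positive, since the identity $cz=x_0x_3-a^*(x)b^*(y)$ shows that the $x_i$ generate $A_K$.

At a maximum, (\ref{chain.say}.1) gives $t_{i-1}+t_{i+1}=(\deg P_i)\,t_i$. This forces $\deg P_i=2$ and $t_{i+1}=t_i$. Then $\deg P_{i+1}=2$ as well, so $nm=4$. \qed
\end{say}

\section{Trees at infinity}\label{tree.sec}

We return to the setting of (\ref{comp.not}).

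\begin{prop}\label{tree.prop}
Assume that $S$ has a compactification $(Y,D)$ where $D$ is a tree. If $\aut(S)$ is discrete, then it is finite.
\end{prop}

Proof. A component of $D$ is {\it branching} if it is irrational or has valence $\geq3$. After contractions, we may assume that no non-branching component is a $(-1)$-curve. The non-branching components form chains. A {\it twig} is such a chain that contains a tip of $D$. A {\it bridge} is a possibly empty chain that joins 2 branching curves.

\medskip
{\it Step 1. Every curve in a twig has self-intersection $\leq-2$.}

Suppose that $C_1,C_2,\dots$ is a twig with tip $C_1$, and that $(C_i^2)\geq0$. Let $P\in C_i$ be the point where the next curve away from the tip meets $C_i$. If there is no such curve, let $P$ be a general point.

If $i>1$, blow up $P$ on the birational transforms of $C_i$ until $(C_i^2)=-1$, and then contract $C_i$. The new curve in position $i$ has self-intersection 0, and $(C_{i-1}^2)$ has increased by 1. Repeating this, we reach $(C_{i-1}^2)\geq0$. By induction, and after further blow-ups, we may assume that $(C_1^2)=0$.

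Now $C_1$ is a fiber of a ruling. The only horizontal boundary curve is the neighbor of $C_1$, which is a section. So $S$ maps to an affine curve $\Gamma$, and the generic fiber is an affine line, with coordinate $t$ say. If $0\neq f\in k[\Gamma]$ clears the denominators of finitely many functions, then $t\mapsto t+\alpha f$ preserves $k[S]$. This is a $\ga$-action, a contradiction.

In particular there is a branching curve, since otherwise $D$ would be negative definite.

\medskip
{\it Step 2. Automorphisms permute the branching curves, and are resolved by corner blow-ups on the bridges.}

Let $\phi\in\aut(S)$, and let $p:Z\to Y$ and $q=\phi p:Z\to Y$ be as in (\ref{roof.say}). Factor $q$ into contractions of $(-1)$-curves. Each of these curves has valence $\leq2$ when it is contracted. Let $V$ be a branching curve and $F$ a connected component of $D-V$. Then $F_Z:=p^{-1}(F)$ is a connected component of $D_Z-V$.

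Suppose that some curve of $F_Z$ is contracted while $V$ is still present. The first such curve is already a $(-1)$-curve of valence $\leq2$ on $Z$. As $Z$ is minimal, it comes from a curve $C\subset F$. This $C$ is non-branching and $(C^2)\geq-1$, hence $(C^2)\geq0$. So $F$ is not a twig, and $F_Z$ is not negative definite. In particular, $F_Z$ is never contracted entirely.

Thus $V$ remains branching throughout, and it is never contracted. Moreover, $q$ contracts no curve lying over a twig. The same holds with $p$ and $q$ interchanged.

The inner curves for $p$ form the smallest subtree of $D_Z$ that contains the branching curves and the tips of $D$. None of these is $q$-exceptional, so this subtree consists of inner curves for $q$. By symmetry and (\ref{roof.say}.1), $p$ and $q$ are composites of corner blow-ups. The twigs of $D_Z$ are then the preimages of the twigs of $D$ under either map, so they contain no exceptional curves.

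\medskip
{\it Step 3. If $\phi$ fixes every branching curve, then it is regular on $Y$.}

Consider the bridge between $V$ and $V'$. To the curves of the path from $V$ to $V'$ in $D_Z$ attach vectors $v_0,v_1,\dots$, as in (\ref{mon.say}.1). The curves that are not $p$-exceptional give a subsequence $u_0,\dots,u_{l+1}$. Those that are not $q$-exceptional give a subsequence $u'_0,\dots,u'_{l+1}$. Both satisfy the recursion of the same bridge of $D$. So $u'_i=\gamma u_i$ for some $\gamma\in\SL_2(\z)$, and $\gamma$ fixes $u_0$ and $u_{l+1}$.

Let $h$ and $h'$ be the numbers of blow-ups that $p$ and $q$ make on $V$ along this bridge. Then
$$
v_1=u_1+hu_0=u'_1+h'u_0 .
$$
So $\gamma=1$ iff $h=h'$, and likewise at $V'$. Computing the self-intersection of $V$ on $Z$ in two ways shows that $\sum(h-h')=0$, where the sum runs over the bridges at $V$. Hence no branching curve lies on exactly one bridge with $\gamma\neq1$. Since $D$ is a tree, there is no such bridge at all.

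Thus $u'_i=u_i$ on every bridge. The vectors between $u_i$ and $u_{i+1}$ lie strictly inside the cone that these span. So, by induction on $i$, the 2 subsequences consist of the same curves. Therefore $p$ and $q$ contract the same curves, and $\phi\in\aut(Y,D)$.

\medskip
We conclude that the automorphisms of $Y$ that preserve each component of $D$ form a finite index subgroup of $\aut(S)$. They fix an ample divisor, so they form a linear algebraic group. It contains neither $\ga$ nor $\gm$, hence it is finite. \qed

\section{Cubic surfaces}

\begin{lem}\label{nonnodal.lem}
Let $S$ be as in Theorem~\ref{cubic.thm}. If $\bar B$ is not nodal, then $\aut(S)$ is either finite or not discrete.
\end{lem}

Proof. Suppose that $\bar S$ is not normal. A general plane section is an integral cubic, with at most one singular point. So $\bar S$ is singular along a line, which lies at infinity. In suitable coordinates the equation of $S$ is then $f_1(x)y+f_2(x)z=f_3(x)$, and $(y,z)\mapsto\bigl(y+\alpha f_2(x),z-\alpha f_1(x)\bigr)$ is a $\ga$-action.

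If $\bar S$ is a cone, then $\gm$ or $\ga$ acts on $S$, according as the vertex is in $S$ or at infinity.

A normal cubic surface that is not a cone has only Du~Val singularities \cite{HW}. So, on a log resolution, the preimage of each point is a point or a tree. Since $\bar B$ is not nodal, it is smooth, cuspidal, a conic with a tangent line, or supported on concurrent lines. In each case its components are unibranch, and at most one point lies on more than one of them. Hence the boundary of a log resolution is a tree, and (\ref{tree.prop}) applies. \qed

\begin{say}[Proof of Theorem~\ref{cubic.thm}]\label{cubic.pf}
By (\ref{nonnodal.lem}) we may assume that $\bar B$ is nodal. Then $\bar S$ is smooth at the smooth points of $\bar B$, and has points of type $A_i,A_j,\dots$ at the nodes (\ref{node.say}). Resolving these gives a cycle $D$, which is the pull-back of $\bar B$. So, in (\ref{mon.say}.2), a component of $\bar B$ of degree $d$ contributes $UL^d$, and an exceptional curve contributes $U$. From (\ref{mon.say}.3--4) we get
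$$
\begin{array}{lll}
\bar B&\mbox{matrix (\ref{mon.say}.2)}&\Delta(S)\\ \hline
\mbox{irreducible}&U^{i+1}L^3&3(i+1)\\
\mbox{line and conic}\quad&U^{i+1}LU^{j+1}L^2&4+i+j-2ij\\
\mbox{triangle}&U^{i+1}LU^{j+1}LU^{l+1}L\quad&4-(ij+jl+li)+ijl.
\end{array}
$$
By Theorem~\ref{cycle.thm}, $\aut(S)$ is infinite and discrete iff $\Delta\geq4$.

In the first row this means that $i\geq1$. In the second row it means that $ij=0$ or $i=j=1$. In the third row it means that either at most one of $i,j,l$ is positive, or all are positive and $\frac1i+\frac1j+\frac1l\leq1$. The latter needs $i+j+l\geq9$. This is impossible, since the minimal resolution of $\bar S$ has Picard number 7. We obtain exactly the cases (\ref{cubic.thm}.1--3).

It remains to see when $M=-1$. In the first row $\Delta\neq4$. In the second row the lower left entry of the matrix is $2j-1\neq0$. In the third row, for $j=l=0$, the matrix is $U^i(UL)^3=-U^i$. So $M=-1$ only for a triangle in the smooth locus. \qed
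\end{say}

\begin{cor}\label{cubic.perf}
Let $S$ be a cubic surface over a perfect field $k_0$, whose base change to the algebraic closure is as in (\ref{cubic.thm}.1--3). Then $\aut_{k_0}(S)$ is infinite iff every node of $\bar B$, and each branch through it, is defined over $k_0$.
\end{cor}

Proof. If $M\neq-1$, the condition says exactly that the Galois group preserves the orientation of the cycle. So (\ref{perf.say}) applies.

For a triangle in the smooth locus we have $\tilde M=\zeta$, and the group of all symmetries of $\trop$ is $\mathrm{PGL}_2(\z)$. Every nontrivial element of finite order in this group has finite centralizer. By (\ref{perf.say}.1), $\aut_{k_0}(S)$ is infinite iff the Galois group acts trivially on $\trop$, that is, iff it preserves each of the 3 lines. \qed

\end{document}
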